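\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Corollary}[thm]{Corollary}
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Blow-up from small real data for periodic quadratic NLS]{Finite time blow-up from arbitrarily small real data for 1D periodic NLS with holomorphic quadratic nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $i\partial_tu+\Delta u=u^2$ on the one-dimensional torus.
Cho, Okamoto and Sh\=oji conjectured that every real initial datum, small or large, has a global solution.
This is known near nonzero constants, while Jaquette found numerical evidence against the general statement.
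We disprove the conjecture: blow-up occurs for real-valued analytic data of arbitrarily small size.
More precisely, a global real orbit of the associated heat equation contains blow-up data at arbitrarily late times if and only if it is nonzero and decays exponentially.
The proof combines the secular growth of a resonant Fourier mode with an a priori bound for solutions that are holomorphic in time.
The same bound shows that, for spatially non-constant solutions, isolated singularities in complex time are branch points of infinite order.
\end{abstract}

\maketitle

\section{Introduction}

Free Schr\"odinger waves on a compact manifold do not decay.
The long time behaviour of small solutions of
\[
i\partial_tu+\Delta u=f(u)
\]
therefore depends strongly on the algebraic structure of $f$.
For $f(u)=|u|^2$ on $\mathbb T=\mathbb R/2\pi\mathbb Z$, Oh \cite{Oh} and Fujiwara and Ozawa \cite{FO} derived blow-up from conditions on the mean of the data.
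Fujiwara and Georgiev \cite{FG} then proved that a global solution must be constant in space.
Their idea is to follow the Fourier $0$ mode together with the oscillating part, and to remove non-resonant interactions by integrating in time.

We use their splitting into $0$ mode and oscillation in a preliminary step (Lemma \ref{L:tri}) of our study of the Cauchy problem
\begin{equation}\label{NLS}
\begin{cases}
i\partial_tu+\Delta u=u^2, & t\in[0,T),\ x\in\mathbb T,\\
u(0,x)=\phi(x), & x\in\mathbb T,
\end{cases}
\end{equation}
whose nonlinearity has no sign.
The question is whether all real-valued data $\phi$ have global solutions.

We work in the Wiener algebra $\A$. For $\sigma\ge0$ we put
\[
\|f\|_\sigma=\sum_{k\in\mathbb Z}e^{\sigma|k|}|\hat f(k)|,\qquad
\hat f(k)=\frac1{2\pi}\int_{\mathbb T}e^{-ikx}f(x)\,dx,
\]
and $\|f\|=\|f\|_0$, so that $\A=\{f:\|f\|<\infty\}$.
All these norms are submultiplicative.
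Problem \eqref{NLS} is locally well-posed in $\A$, and $T(\phi)\in(0,\infty]$ denotes the lifespan.
If $T(\phi)<\infty$, then $\|u(t)\|\to\infty$ as $t\to T(\phi)$.
For $\phi\in H^1$, the number $T(\phi)$ is also the lifespan in $H^1$, since $H^1\subset\A$ and $\|u^2\|_{H^1}\le C\|u\|\|u\|_{H^1}$.
For real $\phi$ we have $u(-t)=\overline{u(t)}$, so the two time directions are equivalent.

Equation \eqref{NLS} is the restriction to $z=it$ of the heat equation in complex time
\begin{equation}\label{heat}
\partial_zv=\Delta v-v^2,\qquad z=r+is.
\end{equation}
Masuda \cite{Ma} used complex time to continue nearly constant solutions around their blow-up time.
On the basis of computations, Cho, Okamoto and Sh\=oji \cite{COS} made two conjectures, which are also discussed in \cite{TLJO}.
Up to the sign of $v$ and the length of the period, they are the following.
\begin{itemize}
\item[(C1)] Unless it is constant in $x$, a solution of \eqref{heat} with real data has singularities in complex time, and these are branch points.
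\item[(C2)] Problem \eqref{NLS} is globally well-posed for all real data, small or large.
\end{itemize}

Conjecture (C2) holds for a real constant $\phi\equiv\mu_0$, whose solution is
\begin{equation}\label{const}
U(t)=\frac{\mu_0}{1+i\mu_0t}.
\end{equation}
Jaquette, Lessard and Takayasu showed that global existence persists near nonzero constants.
We use their result in the following form, whose short proof is recalled in Section 3.

\begin{Proposition}[{cf.\ \cite{JLT}}]\label{P:known}
If $\phi\in\A$ is real and $\|\phi-\hat\phi(0)\|<\frac2\pi|\hat\phi(0)|$, then $T(\phi)=\infty$.
\end{Proposition}

In the opposite direction, Jaquette \cite{J1} proved blow-up for certain complex data with only positive frequencies.
Fiedler and Stuke \cite{FS} obtained blow-up from real data when a constant term is added to the nonlinearity.
They continue heteroclinic orbits of the heat flow to complex time.
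This requires nontrivial real equilibria, and \eqref{heat} has none.

The closest work is that of Jaquette \cite{J2}, who found real data for \eqref{NLS} which blow up numerically.
He conjectured that the real blow-up data form precisely the stable manifold of $0$ for the heat flow, and he supported this heuristically by the secular growth of resonant modes.
To our knowledge, blow-up for \eqref{NLS} has not been proved for any real datum.
Secular growth alone does not prove it: the expansion is valid only while the solution is small, and a solution that has become large could still exist forever.

Our aim is to settle (C2).
For real $\phi\in\A$, let $v_\phi(r)$, $r\ge0$, be the maximal solution of \eqref{heat} on the real axis with $v_\phi(0)=\phi$. It is real-valued. The stable manifold in question is
\[
\W=\{\phi\in\A \text{ real}:\ v_\phi \text{ is global and } \|v_\phi(r)\|=O(e^{-r})\}.
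\]
We shall see that for every real $f\in\A$ there is exactly one $c\in\mathbb R$ with $f+c\in\W$.
Thus $\W$ is a graph over the functions of mean zero, and it has two sides.
The main result is as follows.

\begin{Proposition}\label{P:main}
Let $\phi\in\A$ be real and let $v_\phi$ be global.
There is a sequence $r_j\to\infty$ with $T(v_\phi(r_j))<\infty$ if and only if $\phi\in\W\setminus\{0\}$.
In this case the sequence can be chosen so that
\begin{equation}\label{life}
T(v_\phi(r_j))\le C\|v_\phi(r_j)\|^{-4},
\end{equation}
where $C$ depends only on $\phi$.
\end{Proposition}

\begin{Corollary}\label{C:small}
For all $\sigma,\varepsilon>0$ there are real data $\phi$ with $\|\phi\|_\sigma<\varepsilon$ and $T(\phi)<\infty$.
Such data exist on $\W$ and on each of the two sides of $\W$.
\end{Corollary}

Hence (C2) fails for small data.
It fails for large data by the scaling $\phi\mapsto n^2\phi(n\,\cdot)$, and on every $\mathbb T^d$ by taking functions of one variable.
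Proposition \ref{P:main} confirms the role of $\W$ predicted in \cite{J2}, while Corollary \ref{C:small} shows that the blow-up data are not confined to $\W$.
We do not decide whether every nonzero point of $\W$ blows up, and we do not claim that the exponent in \eqref{life} is optimal.

The method also gives (C1) as far as isolated singularities are concerned.
Solutions below are holomorphic with values in $\A$, and need not be real.

\begin{Proposition}\label{P:sing}
\textup{(i)} A solution of \eqref{heat} on all of $\mathbb C$ is independent of $z$.

\textup{(ii)} Let $v$ be a solution of \eqref{heat} on a connected finite covering of a punctured disc centered at $z_0$.
Then either $v$ extends to a single-valued solution near $z_0$, or $v=(z-z_0)^{-1}$.
\end{Proposition}

The proof of Proposition \ref{P:main} is by contradiction.
Along the real heat flow, the $0$ mode $\mu$ and the energy $\nu$ of the oscillation satisfy $\dot\mu=-\mu^2-\nu$.
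This is the identity on which \cite{FG} is built, and here it singles out $\W$.
On $\W$ the $0$ mode is determined by the oscillation.
After the non-resonant interactions have been integrated, a resonant term remains, which grows linearly in $s$.
This is the resonance observed in \cite{J2}, and we show that it is present on every nonzero orbit in $\W$.

The new step is an a priori bound which turns this growth into blow-up.
If no point of the orbit blew up, then $v_\phi$ would be holomorphic in a large rectangle.
An argument of Hartogs type then makes it holomorphic in $x$ in a strip of fixed width.
Finally, the equation itself bounds any such solution by an absolute constant, and this is incompatible with the resonance.

Section 2 contains the decomposition of solutions and the a priori bound.
Proposition \ref{P:main} and Corollary \ref{C:small} are proved in Section 3, and Proposition \ref{P:sing} in Section 4.

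\section{Preparation}

A solution of \eqref{heat} on an open set, a closed rectangle or a closed half-disc is a continuous $\A$-valued function which is holomorphic and satisfies \eqref{heat} in the interior.
We write $v_k(z)$ for its Fourier coefficients.

\begin{Lemma}\label{L:local}
For $f\in\A$, equation \eqref{heat} has a solution $\Phi_zf$ on the half-disc $\re z\ge0$, $8|z|\|f\|\le1$, with $\Phi_0f=f$ and
\[
\|\Phi_zf\|_{\re z}\le2\|f\|.
\]
\end{Lemma}

\begin{proof}
Since $|k|\le k^2$, we have $\|e^{z\Delta}g\|_{\sigma+\re z}\le\|g\|_\sigma$ for $\re z\ge0$.
Consider the continuous $\A$-valued functions on the half-disc which are holomorphic inside and satisfy $\|v(z)\|_{\re z}\le2\|f\|$.
The map
\[
v\mapsto e^{z\Delta}f-z\int_0^1e^{(1-\theta)z\Delta}v(\theta z)^2\,d\theta
\]
preserves this set, and it is a contraction for $\sup_z\|v(z)\|$.
The fixed point satisfies \eqref{heat} along every ray, and hence in the interior.
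\end{proof}

A solution satisfies the Duhamel formula along every segment on which $\re z$ is nondecreasing.
By continuity this includes boundary segments.
Gronwall's inequality gives uniqueness and continuous dependence along such segments.
In particular, $t\mapsto\Phi_{it}f$ solves \eqref{NLS}, and $\Phi_{z'}\Phi_zf=\Phi_{z+z'}f$ when both sides are defined.

For real $\phi$ we decompose $v=v_\phi$ by
\[
\mu(r)=v_0(r),\qquad w=v-\mu,\qquad \nu(r)=\sum_{k\ne0}|v_k(r)|^2 .
\]
Then \eqref{heat} becomes
\begin{align}
\dot\mu&=-\mu^2-\nu,\label{mu}\\
\partial_rw&=\Delta w-2\mu w-(w^2-\nu).\label{w}
\end{align}
Alternatives between slow and fast decay such as the next one are well known; see \cite{GGH}.
We include the proof.

\begin{Lemma}\label{L:tri}
For real $\phi\in\A$, exactly one of the following holds.
\begin{itemize}
\item[(a)] $\mu(r)<0$ for some $r$, and $v$ is not global.
\item[(b)] $v$ is global, $\|w(r)\|=O(e^{-r})$, and $\liminf_{r\to\infty}r\mu(r)>0$.
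\item[(c)] $\phi\in\W$.
\end{itemize}
For every real $f\in\A$ there is $c\in\mathbb R$ with $f+c\in\W$.
If $\phi\in\W$, then $\phi+c$ satisfies \textup{(a)} for $c<0$ and \textup{(b)} for $c>0$.
\end{Lemma}

\begin{proof}
If $\mu$ becomes negative, then $v$ is not global by \eqref{mu}.
Suppose that $\mu\ge0$ throughout the interval of existence.
By the comparison principle, $v(r)\le\min(\|\phi\|,1/r)$.
Since $|v|=2v_+-v$, the mean of $|v(r)|$ is at most
\[
\lambda(r)=2\min(\|\phi\|,1/r).
\]
For $0<\tau\le1$ we have $\sum_ke^{-\tau k^2}\le3\tau^{-1/2}$. Therefore
\[
\|v(r+\tau)\|\le3\lambda(r)\tau^{-1/2}+3\lambda(r)\int_0^\tau(\tau-\rho)^{-1/2}\|v(r+\rho)\|\,d\rho .
\]
Taking the supremum of $\tau^{1/2}\|v(r+\tau)\|$, we obtain
\[
\tau^{1/2}\|v(r+\tau)\|\le6\lambda(r)\quad\text{if }\tau\le1\text{ and }6\pi\lambda(r)\tau^{1/2}\le1 .
\]
Thus $v$ is global and $\|v(r)\|=O(1/r)$.

By \eqref{w} and $\mu\ge0$,
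\[
\|w(r)\|\le e^{-(r-r_1)}\|w(r_1)\|+\int_{r_1}^re^{-(r-\rho)}\|w(\rho)\|^2\,d\rho .
\]
Choose $r_1$ so that $\|w\|\le1/2$ on $[r_1,\infty)$.
Gronwall's inequality gives first $\|w\|=O(e^{-r/2})$ and then $\|w\|=O(e^{-r})$.
Hence $\nu=O(e^{-2r})$.

For large $r$, equation \eqref{mu} shows that $\mu-e^{-r}$ has positive derivative wherever it vanishes.
So either $\mu\le e^{-r}$ for all large $r$, which gives (c), or $\mu>e^{-r}$ for all large $r$.
In the second case
\[
\frac{d}{dr}\log\mu=-\mu-\frac\nu\mu\ge-\frac1r-Ce^{-r},
\]
which gives (b).

In case (b) we have $\min_xv(r,x)>0$ for large $r$.
Conversely, if this holds for one $r$, then comparison with a positive constant datum excludes (a) and (c).
Hence (a) and (b) define disjoint open sets of data.
The first contains $f+c$ for very negative $c$, and the second contains $f+c$ for very positive $c$.
By connectedness, $f+c\in\W$ for some $c$.

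Finally, suppose that $\phi$ and $\psi=\phi+c$ both lie in $\W$, with $c>0$.
The maximum principle gives
\[
v_\psi-v_\phi\ge c\exp\Big(-\int_0^\infty(\|v_\phi\|+\|v_\psi\|)\,dr\Big)>0,
\]
which contradicts the decay of both solutions.
The last assertion now follows from the comparison principle.
\end{proof}

Next we describe the solutions on $\W$.
We write $\widetilde O(e^{-nr})$ for a quantity whose modulus, or norm in $\A$, is at most $C(1+r)^Ce^{-nr}$ for some $C$.
The expansion in the next proof is of the type introduced by Foias and Saut \cite{FSa}.

\begin{Lemma}\label{L:res}
Let $\phi\in\W\setminus\{0\}$ and $v=v_\phi$.
There are an integer $K\ge1$ and $a\in\mathbb C\setminus\{0\}$ such that
\begin{equation}\label{lead}
e^{K^2r}v(r)\to ae^{iKx}+\bar ae^{-iKx}\quad\text{in }\A\text{ as }r\to\infty .
\end{equation}
For some $r_*$, the solution $v$ extends holomorphically to a neighborhood of
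\[
\Pi=\{r+is:\ r\ge r_*,\ |s|\le r^2\}.
\]
With $N=4K^2$ and a polynomial $p$, we have in $\Pi$
\begin{equation}\label{sec}
v_{2K}(z)=p(e^{-z})+\kappa ze^{-Nz}+\widetilde O(e^{-(N+1)r}),\qquad
\kappa=-\frac{a^3\bar a}{3K^4}\ne0 .
\end{equation}
\end{Lemma}

\begin{proof}
\emph{Step 1: expansion on the real axis.}
We construct $P_n(z,x)$, $n\ge1$, which are polynomials in $z$ and trigonometric polynomials in $x$, such that
\begin{equation}\label{rec}
(\partial_z-n-\Delta)P_n=-\sum_{j=1}^{n-1}P_jP_{n-j}
\end{equation}
and such that $V_n=\sum_{j\le n}e^{-jz}P_j$ satisfies
\begin{equation}\label{exp}
v(r)-V_n(r)=\widetilde O(e^{-(n+1)r}).
\end{equation}
Estimate \eqref{exp} holds for $V_0=0$. Assume it for $n-1$.
Equation \eqref{rec} has a polynomial solution $P$, found mode by mode.
This solution is unique up to constant multiples of $e^{ikx}$ with $k^2=n$.
The remainder $R=v-V_{n-1}-e^{-nr}P$ satisfies
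\[
R=\widetilde O(e^{-nr}),\qquad(\partial_r-\Delta)R=\widetilde O(e^{-(n+1)r}).
\]
By the Duhamel formula, the part of $R$ with $k^2\ge n+1$ is $\widetilde O(e^{-(n+1)r})$.
For $k^2\le n$, integration from infinity gives $R_k=b_ke^{-k^2r}+\widetilde O(e^{-(n+1)r})$.
The bound on $R$ forces $b_k=0$ for $k^2<n$.
We may therefore take $P_n=P+\sum_{k^2=n}b_ke^{ikx}$.

\emph{Step 2: the leading term.}
We use the classical Dirichlet quotient $\Lambda=\|\partial_xv\|_{L^2}^2/\|v\|_{L^2}^2$, starting from a small $r>0$ with $v(r)\ne0$.
As long as $v\neq0$, and with $h=(-\Delta-\Lambda)v$,
\[
\dot\Lambda=-\frac{2\|h\|_{L^2}^2+2(h,v^2)_{L^2}}{\|v\|_{L^2}^2}\le\frac12\|v\|^2,
\qquad
\frac d{dr}\log\|v\|_{L^2}\ge-\Lambda-\|v\| .
\]
Thus $\Lambda$ is bounded, $v(r)$ never vanishes, and $\|v(r)\|_{L^2}\ge ce^{-Cr}$.
So some $P_n$ is nonzero.
The first nonzero one solves \eqref{rec} with right side $0$.
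Its index is therefore a square $K^2$, and \eqref{lead} follows because $v$ is real.

\emph{Step 3: the resonance.}
Call $n$ the order of a term $z^je^{ikx-nz}$.
In this step we discard all terms of order greater than $N=4K^2$.
Put
\[
L=\sum_{K\le|k|\le2K}a_ke^{ikx-k^2z},\qquad a_K=a,\quad a_{-K}=\bar a,
\]
and solve successively
\begin{gather*}
(\partial_z-\Delta)L_2=-L^2,\qquad(\partial_z-\Delta)L_3=-2LL_2,\\
(\partial_z-\Delta)L_4=-2LL_3-L_2^2 .
\end{gather*}
For a source $-e^{ikx-nz}$ we take the solution $e^{ikx-nz}/(n-k^2)$ if $n\ne k^2$.
In the resonant case $n=k^2$ we take $-ze^{ikx-nz}$.
In the equation for $L_j$ we have $k=k_1+\dots+k_j$ and $n=k_1^2+\dots+k_j^2$, with all $|k_i|\ge K$.

For $j=2$ there is no resonance, since $k^2-n=2k_1k_2$.
For $j=3$ a resonance means $1/k_1+1/k_2+1/k_3=0$.
After relabeling, $1/|k_3|=1/|k_1|+1/|k_2|$.
Then $\max(|k_1|,|k_2|)\ge2|k_3|\ge2K$, so $n>N$ and the term is discarded.
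For $j=4$ the condition $n\le N$ forces $|k_i|=K$ for all $i$.

Products of five or more factors are discarded.
Hence $L+L_2+L_3+L_4$ satisfies the recursion \eqref{rec} up to order $N$.
The coefficient $a_k$ enters $L_2,L_3,L_4$ only at orders above $k^2$.
By the uniqueness noted in Step 1, the $a_k$ can be chosen successively so that $V_N=L+L_2+L_3+L_4$.

It remains to compute the resonant part of $L_4$.
Only $X=ae^{iKx-K^2z}$ and $Y=\bar ae^{-iKx-K^2z}$ contribute to it.
Their contributions to $L_2$ and $L_3$ are
\[
\frac1{K^2}\Big(XY-\frac{X^2+Y^2}2\Big),\qquad
\frac1{K^4}\Big(\frac{X^2Y+XY^2}2+\frac{X^3+Y^3}6\Big).
\]
Here $XY/K^2$ is the leading term of the $0$ mode.
The coefficient of $X^3Y$ in $2LL_3+L_2^2$ is
\[
\frac1{K^4}\Big(1+\frac13-1\Big)=\frac1{3K^4}.
\]
So the Fourier mode $2K$ of $V_N$ equals $p(e^{-z})+\kappa ze^{-Nz}$.

\emph{Step 4: complex time.}
For large $r$, Lemma \ref{L:local} with $f=v(r-1)$ defines $v$ near the segment $\{r+is:|s|\le r^2\}$, and gives $\|v(z)\|\le Ce^{-r}$ there.
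These extensions agree with each other by uniqueness along vertical lines.
In $\Pi$, the difference $E=v-V_N$ satisfies
\[
(\partial_z-\Delta)E=-(v+V_N)E+\widetilde O(e^{-(N+1)r}),\qquad v+V_N=\widetilde O(e^{-r}).
\]
We apply Gronwall's inequality along the vertical segment, starting from \eqref{exp}.
This gives $E=\widetilde O(e^{-(N+1)r})$ in $\Pi$, and \eqref{sec} follows.
\end{proof}

We turn to the a priori bound.
It rests on the fact that the derivatives of a holomorphic function cannot balance its square where the function is large.
This principle is familiar from the theory of complex ordinary differential equations \cite{Wi}.

\begin{Lemma}\label{L:univ}
Let $v(z,x)$ be holomorphic in the bidisc $|z-z_1|<\tau$, $|x-x_1|<\rho$, and let it satisfy \eqref{heat} there. Then
\[
|v(z_1,x_1)|\le64\Big(\frac1\tau+\frac2{\rho^2}\Big).
\]
\end{Lemma}

\begin{proof}
Put $D=1/\tau+2/\rho^2$ and $\theta_j=(1-2^{-j})/2$.
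Let $M_j$ be the maximum of $|v|$ on $|z-z_1|\le\theta_j\tau$, $|x-x_1|\le\theta_j\rho$.
The sequence $(M_j)$ is bounded, and $\theta_{j+1}-\theta_j=2^{-j-2}$.
Cauchy's estimates in $v^2=\partial_x^2v-\partial_zv$ give $M_j^2\le4^{j+2}DM_{j+1}$.
Therefore
\[
M_0\le M_J^{2^{-J}}\prod_{j=0}^{J-1}(4^{j+2}D)^{2^{-j-1}} .
\]
The product tends to $64D$ as $J\to\infty$, because $\sum_{j\ge0}(j+2)2^{-j-1}=3$.
\end{proof}

To apply Lemma \ref{L:univ} we need a lower bound on the width of analyticity in $x$.
We obtain it from the subharmonicity of $\log|v_k(z)|$, as in the classical argument of Hartogs.

\begin{Corollary}\label{C:apriori}
Let $r_0\ge0$ and $S\ge r_0+6$.
Let $v$ be a real solution of \eqref{heat} on $[0,S]$ such that
\[
\|v(S/2)\|\le\frac1{16S},\qquad T(v(r))>S\quad\text{for all }r\in[r_0,S].
\]
Then $v$ extends holomorphically to
\[
\mathcal R=\{r+is:\ r_0+2<r<S-1,\ |s|<S/2\},
\]
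and $|v(z,x)|\le C_0:=4672$ for all $z\in\mathcal R$ and $x\in\mathbb T$.
\end{Corollary}

\begin{proof}
Let $Q=\{r+is:r_0\le r\le S,\ |s|\le S\}$.
On $Q$, define $v(r+is)$ as the value at time $s$ of the solution of \eqref{NLS} with datum $v(r)$.
By continuous dependence, $v$ is continuous on $Q$.
Let $M=\max(1,\max_Q\|v\|)$.

Let $h>0$ be small compared with $1/M$, and let $r_0\le r\le S-h$.
Near any $s_1$, the function $s\mapsto\Phi_hv(r+is)$ equals $\Phi_{h+i(s-s_1)}v(r+is_1)$.
It therefore solves \eqref{NLS}, and its value at $s=0$ is $v(r+h)$.
By uniqueness it equals $v(r+h+is)$.
Thus $v(z+\zeta)=\Phi_\zeta v(z)$ whenever $z,z+\zeta\in Q$, $\re\zeta\ge0$, and $|\zeta|$ is small compared with $1/M$.
It follows that $v$ is a solution of \eqref{heat} on $Q$.

On the right side of $Q$ we have $v(S+is)=\Phi_{S/2+is}v(S/2)$.
Lemma \ref{L:local} gives $|v_k(S+is)|\le e^{-S|k|/2}$.
The harmonic function
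\[
\omega(z)=\cos\frac{\pi s}{2S}\cdot\frac{\sinh\big(\pi(r-r_0)/(2S)\big)}{\sinh(\pi/2)}
\]
is at most $1$ on this side, and it vanishes on the other three.
The maximum principle for $\log|v_k|$ yields
\[
|v_k(z)|\le Me^{-S|k|\omega(z)/2}\qquad(z\in Q).
\]
For $r\ge r_0+1$ and $|s|\le2S/3$ we have
\[
\frac S2\,\omega(z)\ge\frac{\pi}{8\sinh(\pi/2)}>\frac16 .
\]
Hence the Fourier series of $v$ defines a holomorphic function of $(z,x)$ for
\[
r_0+1<r<S,\qquad|s|<2S/3,\qquad|\im x|<1/6 .
\]
This domain does not depend on the unknown constant $M$.
The function satisfies \eqref{heat} there by the identity theorem.
Lemma \ref{L:univ} with $\tau=1$ and $\rho=1/6$ gives $|v|\le64\cdot73=C_0$ on $\mathcal R\times\mathbb T$.
\end{proof}

\section{Proof of Proposition \ref{P:main}}

We first recall the proof of Proposition \ref{P:known}.
Let $\mu_0=\hat\phi(0)$, let $U$ be given by \eqref{const}, and write $u=U+U^2y$. Then
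\[
i\partial_ty+\Delta y=U^2y^2,\qquad y(0)=\frac{\phi-\mu_0}{\mu_0^2},\qquad\int_0^\infty|U|^2dt=\frac\pi2|\mu_0| .
\]
The Duhamel formula and comparison with a Riccati equation give
\[
\|y(t)\|\le\frac{\|y(0)\|}{1-\frac\pi2|\mu_0|\|y(0)\|}.
\]
The denominator is positive by hypothesis, so $u$ is global.

Now let $v_\phi$ be global and $\phi\notin\W\setminus\{0\}$.
Either $\phi=0$, or we are in case (b) of Lemma \ref{L:tri}.
In case (b) we have $\|w(r)\|/\mu(r)\to0$, so Proposition \ref{P:known} gives $T(v_\phi(r))=\infty$ for all large $r$.
This proves necessity.

For sufficiency, let $\phi\in\W\setminus\{0\}$.
Take $K$, $N$ and $\kappa$ from Lemma \ref{L:res}, and put
\[
S=C_*e^{Nr_0},\qquad C_*=\frac{10e^{3N+3}C_0}{|\kappa|}.
\]
We prove the following statement, which is stable under perturbation of $\phi$.

\medskip
\noindent\emph{Claim. For every sufficiently large $r_0$ there is $\delta>0$ with the following property.
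If $\psi$ is real and $\|\psi-\phi\|<\delta$, then $v_\psi$ exists on $[0,S]$, and $T(v_\psi(r))\le S$ for some $r\in[r_0,S]$.}
\medskip

Fix a large $r_0$ and suppose that the claim fails.
By continuous dependence, there are real $\psi_j\to\phi$ such that $v_{\psi_j}\to v_\phi$ uniformly on $[0,S]$ and $T(v_{\psi_j}(r))>S$ for all $r\in[r_0,S]$.
Since $\|v_\phi(S/2)\|\le Ce^{-S/2}<1/(16S)$, Corollary \ref{C:apriori} applies to $v_{\psi_j}$ for large $j$.

By Montel's theorem, a subsequence of the Fourier modes $2K$ of $v_{\psi_j}$ converges in $\mathcal R$ to a holomorphic function $g$ with $|g|\le C_0$.
On the real axis, $g$ is the Fourier mode $2K$ of $v_\phi$.
Put $\ell=\sqrt S$.
The rectangle $\mathcal R\cap\{r>\ell\}$ is contained in $\Pi$.
By the identity theorem, $g$ has the expansion \eqref{sec} there.

We remove the periodic part of this expansion by taking a difference. Put
\[
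m=\lfloor S/30\rfloor,\qquad r_1=r_0+3,\qquad
G(z)=e^{Nz}\big(g(z+2\pi im)-g(z)\big).
\]
The function $G$ is holomorphic near the closed rectangle
\[
z=r_1+\xi+is,\qquad0\le\xi\le2\ell,\quad|s|\le S/4 .
\]
Define $\alpha$ and $\beta$ by
\[
e^\alpha=2C_0e^{Nr_1},\qquad e^\beta=4\pi m|\kappa| .
\]
For large $S$ we have $2\pi m\ge S/5$. The choice of $C_*$ then gives
\begin{equation}\label{gap}
\beta-\alpha>3 .
\end{equation}
The bound $|g|\le C_0$ implies
\begin{equation}\label{G1}
\log|G|\le\alpha+N\xi .
\end{equation}
For $\xi\ge\ell$, expansion \eqref{sec} gives $G=2\pi im\kappa+\widetilde O(e^{-r})$.
Since $r_0$ is large, it follows that
\begin{equation}\label{G2}
\beta-\log4\le\log|G|\le\beta\qquad(\ell\le\xi\le2\ell).
\end{equation}

Consider the harmonic function
\[
H=\alpha+(\beta-\alpha)\frac{\xi}{2\ell}
+4N\ell\cos\Big(\frac\xi\ell-1\Big)\frac{\cosh(s/\ell)}{\cosh(\ell/4)} .
\]
Its last term is positive on the rectangle.
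This term exceeds $2N\ell$ on the horizontal sides, because $S/(4\ell)=\ell/4$ and $\cos1>1/2$.
By \eqref{gap}, \eqref{G1} and \eqref{G2}, we have $\log|G|\le H$ on the boundary, and hence inside.
At the point $\xi=\ell$, $s=0$ this gives
\[
\beta-\log4\le\frac{\alpha+\beta}2+\frac{4N\ell}{\cosh(\ell/4)} .
\]
The last term tends to $0$ as $r_0\to\infty$, and $2\log4<3$.
For large $r_0$ this contradicts \eqref{gap}. The claim is proved.

We apply the claim with $\psi=\phi$.
For each large $r_0$ it provides $r\ge r_0$ such that
\[
T(v_\phi(r))\le C_*e^{4K^2r_0}\le C_*e^{4K^2r}\le C\|v_\phi(r)\|^{-4},
\]
where the last inequality follows from \eqref{lead}.
Letting $r_0\to\infty$ completes the proof of Proposition \ref{P:main}. \qed

\begin{proof}[Proof of Corollary \ref{C:small}]
By Lemma \ref{L:tri}, $\W$ contains a function $\phi$ of the form $\cos x+\mathrm{const}$.
Choose $r_0\ge\sigma$ so large that the claim holds and
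\[
\|v_\phi(r)\|<\min\Big(\frac\varepsilon2,\frac1{8\sigma}\Big)\qquad(r\ge r_0-\sigma).
\]
Let $\psi=\phi+c$ with $c\in\mathbb R$.
If $|c|$ is small, then $v_\psi$ satisfies the same bound on $[r_0-\sigma,S]$.
The claim gives $r\in[r_0,S]$ with $T(v_\psi(r))<\infty$, and Lemma \ref{L:local} gives
\[
\|v_\psi(r)\|_\sigma\le2\|v_\psi(r-\sigma)\|<\varepsilon .
\]
The three cases of Lemma \ref{L:tri} are invariant under the heat flow.
Hence $v_\psi(r)$ lies on $\W$ for $c=0$, and on the two different sides of $\W$ for $c<0$ and $c>0$.
\end{proof}

\section{Proof of Proposition \ref{P:sing}}

Let $v$ be a solution on an open set, or on a covering of one.
On a compact subset we have $v(z)=\Phi_\sigma v(z-\sigma)$ for some small $\sigma>0$.
By Lemma \ref{L:local}, $\|v(z)\|_\sigma$ is bounded there.

To prove (i), choose such a $\sigma$ for the circle $|z|=1$.
For every $R>1$ there is $M$ such that $|v_k|\le Me^{-\sigma|k|}$ on $|z|=1$ and $|v_k|\le M$ on $|z|=R$, for all $k$.
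The three circles theorem gives $|v_k|\le Me^{-\sigma|k|/2}$ for $1\le|z|\le\sqrt R$.
Since $R$ is arbitrary, $v$ is holomorphic for $|z|>1$ and $|\im x|<\sigma/2$.
By Lemma \ref{L:univ}, it is bounded for $|z|\ge2$ and real $x$.
Liouville's theorem shows that $v$ is independent of $z$.

To prove (ii), write $z-z_0=\zeta^m$, so that $v$ is a holomorphic function of $\zeta$ near the set $0<|\zeta|\le\rho$.
Choose $\sigma$ for the circle $|\zeta|=\rho$.
We apply the three circles theorem on $\epsilon\le|\zeta|\le\rho$ and let $\epsilon\to0$.
As above, $v$ is holomorphic for $0<|\zeta|<\rho$ and $|\im x|<\sigma/2$.
Lemma \ref{L:univ} with $\tau=|z-z_0|/2$ gives $|v|\le C|\zeta|^{-m}$ for small $\zeta$ and $|\im x|\le\sigma/4$.
Therefore
\[
v=\sum_{j\ge-m}b_j(x)\zeta^j,
\]
with $b_j$ holomorphic in the strip.
We put $b_j=0$ for $j<-m$. Then \eqref{heat} reads
\begin{equation}\label{laur}
\frac jm\,b_j=b_{j-m}''-\sum_{i+l=j-m}b_ib_l .
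\end{equation}
For $j=-m$ this gives $b_{-m}=b_{-m}^2$, so $b_{-m}\equiv1$ or $b_{-m}\equiv0$.

Suppose that $b_{-m}\equiv1$.
If $j>-m$ were the least index with $b_j\not\equiv0$, then \eqref{laur} would give $(j/m+2)b_j=0$, which is impossible.
Hence $v=(z-z_0)^{-1}$.

Suppose that $b_{-m}\equiv0$ and $v\not\equiv0$.
For the least $j$ with $b_j\not\equiv0$, the right side of \eqref{laur} vanishes, so this index is $j=0$.
Assume that $b_j\not\equiv0$ for some $j$ not divisible by $m$, and take the least such $j$.
Every term on the right side of \eqref{laur} then contains a coefficient whose index is smaller than $j$ and not divisible by $m$.
So $b_j\equiv0$, a contradiction.
Thus $v$ is a power series in $z-z_0$, and it extends to a solution near $z_0$. \qed

\begin{thebibliography}{99}

\bibitem{COS}
C.-H. Cho, H. Okamoto and M. Sh\=oji,
\emph{A blow-up problem for a nonlinear heat equation in the complex plane of time},
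Jpn. J. Ind. Appl. Math. \textbf{33} (2016), 145--166.

\bibitem{FS}
B. Fiedler and H. Stuke,
\emph{Real eternal PDE solutions are not complex entire: a quadratic parabolic example},
arXiv preprint, 2024.

\bibitem{FSa}
C. Foias and J.-C. Saut,
\emph{Linearization and normal form of the Navier--Stokes equations with potential forces},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{4} (1987), 1--47.

\bibitem{FG}
K. Fujiwara and V. Georgiev,
\emph{Necessary and sufficient condition for global existence of $L^2$ solutions for 1D periodic NLS with non-gauge invariant quadratic nonlinearity},
arXiv preprint, 2020.

\bibitem{FO}
K. Fujiwara and T. Ozawa,
\emph{Lifespan of strong solutions to the periodic nonlinear Schr\"odinger equation without gauge invariance},
J. Evol. Equ. \textbf{17} (2017), 1023--1030.

\bibitem{GGH}
M. Ghisi, M. Gobbino and A. Haraux,
\emph{A description of all possible decay rates for solutions of some semilinear parabolic equations},
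J. Math. Pures Appl. \textbf{103} (2015), 868--899.

\bibitem{J1}
J. Jaquette,
\emph{Quasiperiodicity and blowup in integrable subsystems of nonconservative nonlinear Schr\"odinger equations},
J. Dynam. Differential Equations \textbf{36} (2024), 1--25.

\bibitem{J2}
J. Jaquette,
\emph{Mechanisms of unstable blowup in a quadratic nonlinear Schr\"odinger equation},
arXiv preprint, 2024.

\bibitem{JLT}
J. Jaquette, J.-P. Lessard and A. Takayasu,
\emph{Global dynamics in nonconservative nonlinear Schr\"odinger equations},
Adv. Math. \textbf{398} (2022), 108234.

\bibitem{Ma}
K. Masuda,
\emph{Analytic solutions of some nonlinear diffusion equations},
Math. Z. \textbf{187} (1984), 61--73.

\bibitem{Oh}
T. Oh,
\emph{A blowup result for the periodic NLS without gauge invariance},
C. R. Math. Acad. Sci. Paris \textbf{350} (2012), 389--392.

\bibitem{TLJO}
A. Takayasu, J.-P. Lessard, J. Jaquette and H. Okamoto,
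\emph{Rigorous numerics for nonlinear heat equations in the complex plane of time},
Numer. Math. \textbf{151} (2022), 693--750.

\bibitem{Wi}
H. Wittich,
\emph{Neuere Untersuchungen \"uber eindeutige analytische Funktionen},
Springer, Berlin, 1955.

\end{thebibliography}

\end{document}
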